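# A short proof of the sharp boundary volume theorem for Alexandrov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Kapovitch found the sharp upper bound for the volume of the boundary of an Alexandrov space of given dimension, radius and lower curvature bound, and they classified the extremal spaces. We give a short proof of both results. A parity argument shows that the boundary has no more area than the boundary of *any* compact set that contains the segment domain and lies in the corresponding ball of the tangent cone. Taking the whole ball gives the inequality, and cutting off a small cap leads to rigidity. We also treat the borderline case directly, which reproves the lens theorem of Grove and Petersen.

## 1. The theorem

In dimension $m$ we write $\operatorname{vol}=\mathcal H^m$ and $\operatorname{area}=\mathcal H^{m-1}$, with Hausdorff measures taken in the ambient metric. Put $R_\kappa=\pi/(2\sqrt\kappa)$ if $\kappa>0$, and $R_\kappa=\infty$ otherwise.

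Let $\mathbb B_R$ be a closed ball of radius $R$ in the $m$-dimensional model space of curvature $\kappa$, and let $\mathbb B_R^+$ be a half-ball. The *lens* $L^m_\alpha$ is the set of unit vectors in $\mathbb R^{m-1}\times W_\alpha$, where $W_\alpha$ is a closed plane sector of angle $\alpha\in(0,\pi]$.

**Theorem** (Deng–Kapovitch). *Let $X$ be an Alexandrov space of dimension $m\ge2$ and curvature $\ge\kappa$. Let $p\in X$, and let $R\le R_\kappa$ be a positive real number. Put $\mathbb B=\mathbb B_R$; if $p\in\partial X$, one may also take $\mathbb B=\mathbb B_R^+$. Then*
$$\operatorname{area}\big(\partial X\cap\bar B(p,R)\big)\le\operatorname{area}\partial\mathbb B. \tag{1}$$
*If equality holds, then $X=\bar B(p,R)$, and:*

*(a) if $R<R_\kappa$, then $X$ is isometric to $\mathbb B$;*

*(b) if $R=R_\kappa$, then, after rescaling to $\kappa=1$, $X$ is isometric to a lens $L^m_\alpha$, with $\alpha\le\pi/2$ if $p\in\partial X$.*

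This statement contains the volume bound of [DK], its local version, and both parts of their rigidity theorem. Their bound in terms of the tangent cone is the case $K=B$ of Lemma 2 below. For $m=1$ the inequality is trivial and every segment in the ball gives equality. We do not treat their separate almost-rigidity theorem.

**Previous proofs.** Petrunin [Pet, 3.3.5] proved the bound for $\kappa=1$, $R=\pi/2$. He used the gradient exponential map at the soul and the $\mathbb Z_2$-homology of $\partial X$. Grove and Petersen [GP] proved the corresponding rigidity through a structure theory for spaces of maximal radius. Spaces with strictly convex boundary were treated in [GL] and [GP].

The only proof of the full theorem that I know is that of [DK]. It derives the inequality from the existence of backward gradient curves in extremal subsets. For rigidity, it first shows that $\partial X$ is intrinsically isometric to $\partial\mathbb B$. That step uses the Grove–Petersen theorem, the equality of intrinsic and extrinsic boundary measures, and convergence theorems for boundary measures and intrinsic boundary metrics. It then embeds $X$ as a convex set in the model space and applies Crofton's formula. Case (b) is quoted from [GP], with a remark that an induction could replace this reference.

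**What is new.** The proof below uses none of those ingredients and never considers the intrinsic metric of $\partial X$. It rests on three points.

1. A local parity argument gives a covering lemma for arbitrary compact sets containing the segment domain (Lemma 2). It treats interior and boundary base points at once. The case of a ball corresponds to [DK, Lemma 3.1].
2. In case (a), cutting off a cap shows that every direction at $p$ starts a minimizing geodesic of length $R$. Bishop's inequality then finishes the proof.
3. In case (b), a maximum principle yields two points at distance $\pi$. So $X$ is a suspension, and induction applies.

## 2. Background

Geodesics are minimizing and have unit speed. We freely use Toponogov comparison, the first variation formula, and the fact that geodesics do not branch. We also use that a space of curvature $\ge1$ and diameter $\pi$ is a spherical suspension. See [BGP, BBI, AKP].

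Let $\operatorname{sn}$ solve $\operatorname{sn}''+\kappa\operatorname{sn}=0$ with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$, and let $\operatorname{tn}=\operatorname{sn}/\operatorname{sn}'$. We write $\omega_k=\mathcal H^k(\mathbb S^k)$, $\tilde\angle$ for comparison angles, and $S(p,t)$ for metric spheres.

In the standard facts (A)–(C), $Z$ is an $n$-dimensional Alexandrov space.

**(A) Regularity** ([BGP, §§9, 10, 12], [OS]). For every $\varepsilon>0$ there is a closed $\mathcal H^n$-null set $N_Z$, with $\mathcal H^{n-1}(N_Z\setminus\partial Z)=0$, outside which $Z$ is locally $(1+\varepsilon)$-bi-Lipschitz to open subsets of $\mathbb R^n$. For each $p\in Z$, almost every point of $Z$ is an interior point of a geodesic starting at $p$ [OS, Proposition 3.1].

**(B) Boundary** ([Per]; see also [Pet, KLP]). The set $\partial Z$ is closed and nowhere dense. If it is nonempty, the double of $Z$ is an Alexandrov space without boundary, with the same curvature bound. By reflection and non-branching, a geodesic that meets $\partial Z$ at a non-endpoint lies in $\partial Z$. In particular, $Z\setminus\partial Z$ is convex.

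If $Z$ has curvature $\ge1$ and $\partial Z\neq\varnothing$, then $h=\sin\operatorname{dist}_{\partial Z}$ satisfies $h''+h\le0$ along geodesics [Pet, 3.3.1]. Let $s$ be a maximum point of $h$, the *soul*, and multiply $h$ by a constant so that $h(s)=1$. Integrating along geodesics from $s$ gives
$$0\le h(x)\le\cos|sx|,\qquad\text{and hence}\qquad Z=\bar B(s,\pi/2). \tag{2}$$

**(C) Volume** ([BGP, §10], [BBI, §10.6]). Nonempty open sets have positive volume. A ball has at most the volume of the model ball of the same radius (Bishop's inequality). If $Z$ has curvature $\ge1$, then $\mathcal H^n(Z)\le\omega_n$, with equality only for $\mathbb S^n$. By doubling, if also $\partial Z\ne\varnothing$, then $\mathcal H^n(Z)\le\omega_n/2$, with equality only for the hemisphere.

We use the Bishop–Gromov inequality in the form
$$\operatorname{vol}\bar B(p,R)\ \ge\ \int_0^R\operatorname{area}S(p,t)\,dt\ \ge\ \operatorname{area}S(p,R)\int_0^R\Big(\frac{\operatorname{sn}t}{\operatorname{sn}R}\Big)^{m-1}dt. \tag{3}$$
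The first step is the coarea inequality in the charts of (A). The second is the monotonicity of comparison angles at $p$.

**(D) Cones.** Let $\Sigma$ have curvature $\ge1$ and dimension $\ge1$. Its $\kappa$-cone, which for $\kappa>0$ is the full suspension, has curvature $\ge\kappa$. The boundary of this cone is the cone over $\partial\Sigma$. We write its points as $v=t\xi$, with $\xi\in\Sigma$ and $|v|=t$, and call its vertex $o$. For a countably $k$-rectifiable Borel set $A\subset\Sigma$, the area formula [Ki] gives
$$\mathcal H^{k+1}\{t\xi:\xi\in A,\ t\le r\}=\mathcal H^k(A)\int_0^r\operatorname{sn}^k t\,dt. \tag{4}$$

**(E) The gradient exponential map** ([Pet, §§3.1–3.2], [AKP, Ch. 16]). Let $C$ be the $\kappa$-cone over the space of directions $\Sigma_p$, and let $B=\bar B(o,R)\subset C$. There is a **1-Lipschitz** map $G\colon B\to X$ whose radial curves $\sigma(t)=G(t\xi)$ satisfy
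$$\sigma(0)=p,\qquad\sigma^+(0)=\xi,\qquad\sigma^+(t)=\frac{\operatorname{tn}|p\sigma(t)|}{\operatorname{tn}t}\,\nabla_{\sigma(t)}\operatorname{dist}_p\quad(0<t<R).$$
If a geodesic leaves $p$ in the direction $\xi$, then $\sigma$ follows it.

Define the *segment domain*
$$D=\{v\in B:\ |p\,G(v)|=|v|\}.$$
Thus $t\xi\in D$ exactly when a geodesic of length $t$ leaves $p$ in the direction $\xi$. The set $D$ is compact and star-shaped, and $G(D)=\bar B(p,R)$.

**(F) Parity.** Let $f$ be a proper Lipschitz map from a Lipschitz $m$-manifold without boundary to an open ball in $\mathbb R^m$. Then, for almost every $y$, the number $\#f^{-1}(y)$ is finite and its parity is independent of $y$.

Indeed, by Rademacher's theorem and the area formula, for almost every $y$ the differential of $f$ in charts exists and is invertible at every point of $f^{-1}(y)$. These points are then isolated and have local degree $\pm1$. So their number is finite and congruent to the mod 2 degree of $f$.

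## 3. The covering lemma

The first lemma is due to Petrunin [Pet, §3.3]. We include a proof for completeness.

**Lemma 1.** *If $y$ is an interior point of a geodesic $[pq]$ and $|py|<R$, then $G^{-1}(y)$ is a single point, and this point lies in $D$.*

*Proof.* We may assume $|pq|<R$. Suppose $G(t_0\xi)=y$, and put
$$\sigma(t)=G(t\xi),\qquad\rho=|p\sigma|,\qquad e=|p\sigma|+|\sigma q|-|pq|\ge0.$$
The function $\rho$ is nondecreasing, and $\rho(t)/t\to1$ as $t\to0$. So $\sigma$ avoids $p$ and $q$ on $(0,t_0]$. Differentiating $\operatorname{dist}_p$ towards $q$ and using the cosine law gives
$$|\nabla_\sigma\operatorname{dist}_p|\ge-\cos\tilde\angle p\sigma q\ge1-\Lambda e,$$
where $\Lambda$ is bounded on compact subsets of $(0,t_0]$. Since $|\sigma^+|\le1$, almost everywhere we have
$$e'\ge|\sigma^+|\,\big(|\nabla_\sigma\operatorname{dist}_p|-1\big)\ge-\Lambda e.$$
As $e(t_0)=0$, Gronwall's inequality gives $e=0$ on $(0,t_0]$.

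Hence $|\nabla_\sigma\operatorname{dist}_p|=1$ and $\rho'=\operatorname{tn}\rho/\operatorname{tn}t$. So $\operatorname{sn}\rho/\operatorname{sn}t$ is constant, which forces $\rho(t)=t$. Thus $\sigma|_{[0,t_0]}$ is the unique geodesic from $p$ to $y$. This determines $t_0\xi$. ∎

For a compact set $K\subset C$, let $\partial K$ be the union of its topological frontier in $C$ and $K\cap\partial C$.

**Lemma 2** (covering lemma). *Let $K$ be any compact set with $D\subset K\subset B$. Then $G(\partial K)$ contains $\partial X\cap\bar B(p,R)$ up to a set of zero area. In particular,*
$$\operatorname{area}\big(\partial X\cap\bar B(p,R)\big)\le\operatorname{area}\partial K.$$

*Proof.* Assume $\partial X\neq\varnothing$, and regard $G$ as a map into the double $Y\supset X$. Take $N_Y$ and $N_C$ from (A). The set
$$Q=G(\partial K)\cup G(K\cap N_C)\cup N_Y$$
is closed and differs from $G(\partial K)$ by a set of zero area. So it suffices to show that $Q$ contains $\partial X\cap\bar B(p,R)$.

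Suppose that a point $x\in\partial X\cap\bar B(p,R)$ is not in $Q$. Since $D\subset K\subset B$, we have $S(p,R)\subset G(\partial K)$, so $|px|<R$. Choose an open neighborhood $U\subset Y\setminus Q$ of $x$ that is bi-Lipschitz to a Euclidean ball and satisfies $U\cap X\subset B(p,R)$.

The set $V=K\cap G^{-1}(U)$ is open in $K$ and misses $\partial K\cup N_C$. It is therefore a Lipschitz $m$-manifold without boundary. The map $G\colon V\to U$ is proper because $K$ is compact.

By (A) and Lemma 1, almost every point of $U\cap X$ has exactly one preimage in $V$. Points of $U\setminus X$ have none. Both sets have positive volume, since $x\in\partial X$. This contradicts (F). ∎

## 4. The inequality

We need one computation in the model space.

**Lemma 3.** *Let $R<R_\kappa$. Suppose a hyperplane cuts off from $\partial\mathbb B_R$ a cap of angular radius $\theta\in(0,\pi/2]$. Then the cap has strictly larger area than the totally geodesic disc with the same rim.*

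*Proof.* Put $a=\operatorname{sn}R\,\sin\theta$. In polar coordinates, the areas of the cap and of the disc are
$$\omega_{m-2}\int_0^a\frac{u^{m-2}\,du}{\sqrt{1-u^2/\operatorname{sn}^2R}}\qquad\text{and}\qquad\omega_{m-2}\int_0^a\frac{u^{m-2}\,du}{\sqrt{1-\kappa u^2}}.$$
The first is larger because $1/\operatorname{sn}^2R>\kappa$. ∎

In particular, $\operatorname{area}\partial\mathbb B_R^+<\operatorname{area}\partial\mathbb B_R$ for $R<R_\kappa$. For $R=R_\kappa$ the two areas are equal. So it suffices to prove the theorem with $\mathbb B=\mathbb B_R^+$ whenever $p\in\partial X$, and we adopt this convention.

**Proof of (1).** By Lemma 2 with $K=B$, it suffices to show that $\operatorname{area}\partial B\le\operatorname{area}\partial\mathbb B$. If $p\notin\partial X$, then (C) gives
$$\operatorname{area}\partial B=\mathcal H^{m-1}(\Sigma_p)\operatorname{sn}^{m-1}R\le\operatorname{area}\partial\mathbb B_R. \tag{5}$$

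Now let $p\in\partial X$. By (2), Lemma 2 and (5) apply to the whole space $\Sigma_p$, with its soul as base point and radius $\pi/2$. They show that $\partial\Sigma_p$ is countably $(m-2)$-rectifiable and that $\mathcal H^{m-2}(\partial\Sigma_p)\le\omega_{m-2}$. (For $m=2$ this is trivial, since $\Sigma_p$ is a segment.) By (4) and (C),
$$\operatorname{area}\partial B\le\mathcal H^{m-1}(\Sigma_p)\operatorname{sn}^{m-1}R+\omega_{m-2}\int_0^R\operatorname{sn}^{m-2}t\,dt\le\operatorname{area}\partial\mathbb B_R^+. \tag{6}$$
This proves (1). ∎

**First consequences of equality** (compare [DK, Lemma 4.1]). Suppose that equality holds in (1). Then
$$B=\mathbb B,\qquad G(\partial B)\subset\partial X,\qquad X=\bar B(p,R). \tag{7}$$

First, equality in (5) or (6) forces $\Sigma_p$ to be the round sphere or hemisphere, by (C). This identifies $B$ with $\mathbb B$.

Next, the set $O=\partial B\setminus G^{-1}(\partial X)$ is open in $\partial B$. By Lemma 2, $G(\partial B\setminus O)$ covers almost all of $\partial X\cap\bar B(p,R)$. Hence $\operatorname{area}O=0$, and $O$ is empty.

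Finally, $S(p,R)\subset G(\partial B)\subset\partial X$. So the connected dense set $X\setminus\partial X$ misses $S(p,R)$, and therefore lies in $B(p,R)$. This proves (7).

## 5. Rigidity for $R<R_\kappa$

Assume equality in (1), so that (7) holds.

**Step 1: $D=B$.** Suppose not. Since $D$ is closed and star-shaped, it misses a neighborhood of some point $v\notin\partial C$ with $|v|=R$. Cut a small cap off $B$ by a hyperplane perpendicular to $[ov]$ close to $v$. The model ball is strictly convex, so the removed piece can be made small enough to miss $D\cup\partial C$.

The remaining compact body $K$ contains $D$, and $\operatorname{area}\partial K<\operatorname{area}\partial B$ by Lemma 3. By Lemma 2, this contradicts equality in (1).

**Step 2: $G$ preserves volume.** If a 1-Lipschitz map does not decrease the finite Hausdorff measure of its domain, then it preserves the measure of every Borel subset. This follows by applying the Lipschitz bound to the subset and to its complement.

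By Lemma 2 and equality in (1), this applies to $G|_{\partial B}$ and area. By Step 1, $G$ maps $\{|v|=R\}$ onto $S(p,R)$. Hence
$$\operatorname{area}S(p,R)=\mathcal H^{m-1}(\Sigma_p)\operatorname{sn}^{m-1}R.$$
Now (3) gives $\operatorname{vol}X\ge\operatorname{vol}B$. Since $G(B)=X$, the map $G$ preserves the volume of every Borel subset of $B$.

**Step 3: $G$ is an isometry.** This is an easy instance of Lipschitz–volume rigidity (compare [LR]), and we prove it directly. By (7), all preimages of a point $x\in X\setminus\partial X$ lie in $B\setminus\partial B$. By Step 1 and non-branching, there is exactly one. Call it $F(x)$.

Let $0<r<\operatorname{dist}(F(x),\partial B)$. The compact set $G(\bar B(F(x),r))$ lies in $\bar B(x,r)$, and by Step 2 it has the volume of the model $r$-ball. By Bishop's inequality, the open set
$$B(x,r)\setminus G\big(\bar B(F(x),r)\big)$$
has zero volume, so it is empty. Letting $r$ decrease to $|xy|$, we obtain, for $y\in X\setminus\partial X$,
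$$|F(x)F(y)|\le|xy|\qquad\text{whenever }|xy|<\operatorname{dist}(F(x),\partial B).$$

In particular $F$ is continuous. Since $X\setminus\partial X$ is convex, subdividing geodesics shows that $F$ is 1-Lipschitz. It extends to a 1-Lipschitz map $F\colon X\to B$ with $G\circ F=\mathrm{id}$. As $G$ is also 1-Lipschitz, $F$ preserves distances. Its image is compact and has full volume in $B$, so it is all of $B$. This proves (a). ∎

## 6. Rigidity for $R=R_\kappa$

Rescale so that $\kappa=1$. By (7), equality in (1) gives $\operatorname{area}\partial X=\omega_{m-1}$.

**Proposition** (Grove–Petersen). *Let $X$ have dimension $m\ge1$ and curvature $\ge1$. If $\operatorname{area}\partial X=\omega_{m-1}$, then $X$ is a lens.*

As in [GP], we compare the set of points at distance $\pi/2$ from the soul with a set of directions at the soul. A maximum principle replaces the parallel transport used there.

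*Proof.* We use induction on $m$. For $m=1$, $X$ is a segment of length $\alpha\le\pi$, which is $L^1_\alpha$.

Let $m\ge2$, and let $h$ and $s$ be as in (2). Define $B$, $G$ and $D$ with base point $s$ and radius $\pi/2$. By (7), $B$ is a hemisphere of $\mathbb S^m\subset\mathbb R^{m+1}$ with pole $o$. Put
$$E=S(s,\pi/2),\qquad E'=D\cap\partial B,\qquad c=\cos\operatorname{dist}_s.$$
Then $G(E')=E$.

Along geodesics we have $c''+c\ge0$ and $h''+h\le0$. So $u=c-h$ satisfies $u''+u\ge0$. By (2), $u\ge0$ on $X$, and $u=0$ on $E\cup\{s\}$. The maximum principle on intervals of length less than $\pi$ gives:

> $(*)$ If $u$ vanishes at both ends of a geodesic of length less than $\pi$, then $u=0$ along it. Consequently $c''+c=0$ along it.

**Step 1: $G\colon E'\to E$ is an isometry.** Let $\gamma_1,\gamma_2$ be distinct geodesics of length $\pi/2$ from $s$, making an angle $\theta$. We must show that their endpoints are at distance $\theta$.

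Fix $0<t<\pi/2$, and put $x=\gamma_1(t)$ and $y=\gamma_2(t)$. The geodesics $[sx]$ and $[sy]$ are unique, and $0<|xy|<\pi$. Apply $(*)$ first to $\gamma_1$ and $\gamma_2$, and then to a geodesic $[xy]$. We get $c''+c=0$ on $[xy]$. In other words, the distances from $s$ to the points of $[xy]$ are the same as in the spherical comparison triangle.

The first variation formula at $x$ now gives $\angle sxy=\tilde\angle sxy$. By hinge comparison at $x$, the distances from $y$ to the points of $[xs]$ are at most those in the comparison triangle, with equality at $s$. The first variation formula at $s$ then gives $\theta\le\tilde\angle xsy$. The reverse inequality is Toponogov's. Therefore
$$\sin\frac{|xy|}{2}=\sin t\,\sin\frac\theta2.$$
Letting $t\to\pi/2$ proves the claim.

**Step 2: $\operatorname{diam}X=\pi$.** Suppose that $\operatorname{diam}X<\pi$. By $(*)$, $c$ vanishes along every geodesic with ends in $E$, so $E$ is convex. By Step 1, $E'$ is a compact convex subset of the sphere, possibly empty, with no antipodal pair. Hence some $w\in\mathbb R^{m+1}$ satisfies $\langle w,\cdot\rangle>0$ on $E'$.

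On the compact set $D$, the function $\langle o,\cdot\rangle$ is nonnegative and vanishes only on $E'$. So for small $\varepsilon>0$ we have $\langle o+\varepsilon w,\cdot\rangle>0$ on $D$. Let $o'\in B$ be the unit vector in the direction of $o+\varepsilon w$. Then $D\subset\bar B(o',R')$ for some $R'<\pi/2$. Since $G$ is 1-Lipschitz,
$$X=G(D)\subset\bar B(G(o'),R').$$
Now (1) gives $\operatorname{area}\partial X\le\omega_{m-1}\sin^{m-1}R'<\omega_{m-1}$, a contradiction.

**Step 3: induction.** By Step 2, $X$ is the spherical suspension of an $(m-1)$-dimensional space $\Sigma$ of curvature $\ge1$, and $\partial X$ is the suspension of $\partial\Sigma$. As in Section 4, $\partial\Sigma$ is countably rectifiable. By (4),
$$\omega_{m-1}=\mathcal H^{m-2}(\partial\Sigma)\int_0^\pi\sin^{m-2}t\,dt,$$
so $\mathcal H^{m-2}(\partial\Sigma)=\omega_{m-2}$. By induction $\Sigma=L^{m-1}_\alpha$, and its suspension is $L^m_\alpha$. ∎

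It remains to bound $\alpha$ when $p\in\partial X$. By (7), $X=L^m_\alpha=\bar B(p,\pi/2)$, so $\langle p,\cdot\rangle\ge0$ on $\mathbb R^{m-1}\times W_\alpha$. Thus $p$ is orthogonal to $\mathbb R^{m-1}$. Being a boundary point, $p$ is the unit vector on one side of $W_\alpha$. The unit vector on the other side is at distance $\alpha$ from $p$, so $\alpha\le\pi/2$. This proves (b) and completes the proof of the theorem. ∎
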